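\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\PG}{\mathrm{PG}}

\begin{document}
\title{Sparse Cameron--Liebler sets are trivial.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Cameron--Liebler set of $k$-subspaces of $\F_q^n$ is a set whose indicator function lies in the span of the stars. For lines of $\PG(3,q)$, there are non-trivial examples with parameter about $q^2/3$, while the lower bound on the parameter has stood at order $q^{4/3}$. We close this gap up to a constant factor, by showing that the parameter of a non-trivial example exceeds $(q^2+1)/6$. More generally, for every $q$ and all $2\le k\le n-2$, a non-trivial Cameron--Liebler set contains at least a fraction $3-2\sqrt2$ of all $k$-subspaces. The proof adapts the comparison of second and third moments behind the Friedgut--Kalai--Naor type theorems for permutations and perfect matchings. As an application, all Cameron--Liebler sets are trivial once $\min\{k,n-k\}\ge Cq\log q$, and $C\log q$ suffices unless $q$ is an odd square.
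\end{abstract}
\maketitle

\section{Introduction}

The Erd\H{o}s--Ko--Rado theorem has a well-known counterpart for vector spaces. Fix a prime power $q$ and integers $k,m\ge2$. Put $n=k+m$, and let $\cG$ be the set of $k$-subspaces of $V=\F_q^n$. Subspaces of dimension $1$, $2$ and $n-1$ are called \emph{points}, \emph{lines} and \emph{hyperplanes}. A point $P$ and a hyperplane $H$ determine the \emph{star} and the \emph{dual star}
\[
\cS_P=\{W\in\cG : P\le W\},\qquad \cS_H=\{W\in\cG : W\le H\},
\]
whose indicator functions we denote by $\ind_P$ and $\ind_H$. If $n\ge2k$, then the largest families of pairwise intersecting $k$-subspaces are the stars and, when $n=2k$, the dual stars; see~\cite{GMbook}.

In other words, these are the maximum independent sets of the $q$-Kneser graph. The eigenspaces for the largest and the least eigenvalue of this graph together form the space
\[
U=\operatorname{Span}\{\ind_P : P\text{ a point}\}.
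\]
So the sets with indicator function in $U$ are those that induce as few edges as the expander mixing lemma permits. For any $k,m\ge 2$, a set $\cL\subseteq\cG$ with $\ind_\cL\in U$ is called a \emph{Cameron--Liebler set}, and $\ind_\cL$ is called a \emph{Boolean degree $1$ function}~\cite{BDD,FI}. Its \emph{density} is $\alpha=|\cL|/|\cG|$ and its \emph{parameter} is $x=|\cL|/|\cS_P|$. The \emph{trivial} examples are
\begin{equation}\label{eq:trivial}
\emptyset,\qquad \cS_P,\qquad \cS_H,\qquad \cS_P\cup\cS_H\quad(P\not\le H),
\end{equation}
and their complements.

The classical case is $k=m=2$, where $\cL$ is a \emph{Cameron--Liebler line class} of $\PG(3,q)$ and $x=\alpha(q^2+1)$. Cameron and Liebler~\cite{CL} conjectured that all such classes are trivial. Drudge~\cite{Drudge} found a counterexample for $q=3$, and Bruen and Drudge~\cite{BD99} constructed classes with $x=(q^2+1)/2$ for all odd $q$. Later families have $x=(q^2-1)/2$~\cite{DDMR,FMX} and, for $q\equiv2\pmod 3$, $x=(q+1)^2/3$~\cite{FMRXZ}.

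This leaves the problem of how small the parameter of a non-trivial class can be. Lower bounds of about $\sqrt q$, $q/2$ and $q$ were proved in~\cite{BD98}, \cite{DHS} and~\cite{Metsch10}. A congruence of Gavrilyuk and Metsch~\cite{GaMe} excludes many individual values of $x$. The strongest lower bound that we know of is the following.

\begin{theorem}[Metsch~\cite{Metsch14}]
A non-trivial Cameron--Liebler line class of $\PG(3,q)$ has parameter $x\ge q\sqrt[3]{q/2}-\frac23q$.
\end{theorem}

Our first result shows that the correct exponent is $2$.

\begin{theorem}\label{thm:lines}
A non-trivial Cameron--Liebler line class of $\PG(3,q)$ has parameter
\[
x\ge(3-2\sqrt2)(q^2+1)>\frac{q^2+1}{6}.
\]
\end{theorem}

By the constructions above, this is sharp up to a constant factor whenever $q$ is odd or $2<q\equiv2\pmod3$. In the latter case the factor is below $2$ for large $q$. We do not determine the best constant.

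Lower bounds in higher dimensions have been given in~\cite{Metsch17,BDD,Ihr21,DMS}, among others; see the survey~\cite{survey}. They exclude only densities that tend to $0$ as $q$ grows. The density bound behind Theorem~\ref{thm:lines} holds in every dimension.

\begin{theorem}\label{thm:gap}
For every $q$ and all $k,m\ge2$, a Cameron--Liebler set of density less than $3-2\sqrt2$ is one of the sets in~\eqref{eq:trivial}. Hence a non-trivial Cameron--Liebler set has density
\[
3-2\sqrt2\le\alpha\le2\sqrt2-2 .
\]
\end{theorem}

Our method comes from the Friedgut--Kalai--Naor (FKN) type theorem for perfect matchings of Gunderson, Meagher, Morris, Pantangi and Shirazi~\cite{GMMPS}, which builds on that of Ellis, Filmus and Friedgut~\cite{EFF} for permutations. There, a sparse set is expanded in stars, and a comparison of the second and third moments shows that some coefficient is large. Here there are two competing expansions,
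\begin{equation}\label{eq:exp}
\ind_\cL-\alpha=\sum_Pu_P\ind_P=\sum_Hv_H\ind_H,
\end{equation}
and the third moment is shared between them. We write $[j]=(q^j-1)/(q-1)$ and
\[
a=\frac{q^{k-1}[m-1]}{[n-2]},\qquad b=\frac{q^{m-1}[k-1]}{[n-2]} .
\]

\begin{theorem}\label{thm:moments}
Let $\cL$ be a Cameron--Liebler set of density $0<\alpha<1$. There is a number $\Gamma<2$, depending only on $q,k,m$, such that every $W\in\cG$ satisfies
\begin{equation}\label{eq:local}
a\sum_{P\le W}u_P^2+b\sum_{H\ge W}v_H^2=(1-2\alpha)\bigl(\ind_\cL(W)-\alpha\bigr)+\Gamma\alpha(1-\alpha).
\end{equation}
In particular, the left side is at most $\alpha$ if $W\notin\cL$, and at most $1-\alpha$ if $W\in\cL$. Moreover,
\begin{equation}\label{eq:third}
a\,\frac{\sum_Pu_P^3}{\sum_Pu_P^2}+b\,\frac{\sum_Hv_H^3}{\sum_Hv_H^2}=1-2\alpha .
\end{equation}
\end{theorem}

For $\PG(3,q)$, identity~\eqref{eq:local} is a reformulation of the sum-of-squares formula for ``patterns'' of Gavrilyuk and Mogilnykh~\cite{GaMo}. The plan of finding a point or plane with many lines of $\cL$, and then showing that it has all of them, is familiar from~\cite{Drudge,Metsch10,Metsch14}. The gain comes from~\eqref{eq:third}, which supplies a coefficient of constant size however sparse $\cL$ is.

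We know of no non-trivial Cameron--Liebler set with $n\ge5$. There is none for $q\le5$; see Filmus and Ihringer~\cite{FI}. Ihringer~\cite{Ihr24} used Ramsey theory for vector spaces to show that there is none when $n$ is sufficiently large in terms of $q$ and $k$; see also~\cite{Filmus}, and~\cite{FLM} for an FKN theorem with $q=2$. Theorem~\ref{thm:moments} gives results that need no Ramsey theory, provided that both $k$ and $m$ are large.

\begin{theorem}\label{thm:balance}
There is an absolute constant $C$ such that every non-trivial Cameron--Liebler set has density $\alpha$ with $|\alpha-\frac12|\le C\,2^{-\min\{k,m\}/16}$.
\end{theorem}

\begin{theorem}\label{thm:trivial}
There is an absolute constant $C$ such that all Cameron--Liebler sets are trivial in each of the following cases:
\begin{enumerate}
\item $q$ is not an odd square and $\min\{k,m\}\ge C\log q$;
\item $q$ is arbitrary and $\min\{k,m\}\ge Cq\log q$.
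\end{enumerate}
\end{theorem}

\section{Notation, background and preliminary results.}

Throughout, $P$ and $Q$ denote points, $H$ denotes a hyperplane, and $W$ is a member of $\cG$. Unless stated otherwise, $\E$ is the expectation over a uniformly random $W$. We write $\E_P$, $\E_H$ and $\E_{P,H}$ for the expectations conditioned on $P\le W$, on $W\le H$, and on both. All constants implied by $O(\cdot)$ are absolute.

\subsection{Stars and dual stars.}

We will often use that $[i+j]=[i]+q^i[j]$, and that
\begin{equation}\label{eq:ratio}
q^{i-j}(1-q^{-i})\le[i]/[j]\le q^{i-j}\qquad(1\le i\le j).
\end{equation}
Counting the points of $W\cap H$, and the hyperplanes containing $W+P$, gives
\begin{equation}\label{eq:radon}
\sum_{P\le H}\ind_P=[k-1]+q^{k-1}\ind_H,\qquad
\sum_{H\ge P}\ind_H=[m-1]+q^{m-1}\ind_P .
\end{equation}
Also $\sum_P\ind_P=[k]$ and $\sum_H\ind_H=[m]$. So $U$ contains the constants, and it is spanned by the dual stars as well as by the stars.

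It follows that the complement of a Cameron--Liebler set is a Cameron--Liebler set. So is its image under the duality $W\mapsto W^\perp$, which exchanges $k$ with $m$ and stars with dual stars. Table~\ref{tab} lists the quantities that duality interchanges. By~\eqref{eq:ratio},
\begin{equation}\label{eq:ab}
\tfrac12\le1-q^{1-m}\le a<\rho<1,\qquad \tfrac12\le 1-q^{1-k}\le b<\rho^*<1 .
\end{equation}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{|c|c|}\hline
Points & Hyperplanes\\ \hline
$\E[\ind_P]=\frac{[k]}{[n]}$ & $\E[\ind_H]=\frac{[m]}{[n]}$\\
$\rho=1-\frac{[k-1]}{[n-1]}=\frac{q^{k-1}[m]}{[n-1]}$ & $\rho^*=1-\frac{[m-1]}{[n-1]}=\frac{q^{m-1}[k]}{[n-1]}$\\
$a=1-\frac{[k-1]}{[n-2]}$ & $b=1-\frac{[m-1]}{[n-2]}$\\
$A=\sum_Pu_P^2\ind_P$ & $B=\sum_Hv_H^2\ind_H$\\ \hline
\end{tabular}
\medskip
\caption{Dual pairs of parameters.}\label{tab}
\end{table}

\subsection{Coefficients and moments.}

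From now on $\cL$ is a Cameron--Liebler set of density $0<\alpha<1$, and
\[
f=\ind_\cL,\qquad F=f-\alpha,\qquad \theta=1-2\alpha,\qquad \sigma^2=\alpha(1-\alpha).
\]
Since $f$ is Boolean,
\begin{equation}\label{eq:bool}
F^2=\theta F+\sigma^2 .
\end{equation}

\begin{lemma}\label{lem:coef}
The coefficients in~\eqref{eq:exp} are unique, and satisfy:
\begin{enumerate}
\item $\sum_Pu_P=\sum_Hv_H=0$;
\item $\E_P[F]=\rho u_P$ and $\E_H[F]=\rho^*v_H$;
\item $\sum_{P\le H}u_P=q^{m-1}v_H$ and $\sum_{H\ge P}v_H=q^{k-1}u_P$;
\item $\E_{P,H}[F]=au_P+bv_H$ whenever $P\le H$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1)--(3) it suffices, by duality, to prove the first statement. Part (1) holds because $\E[F]=0$. Given $P\le W$, any other point lies in $W$ with probability $[k-1]/[n-1]$. With (1), this gives (2), and hence uniqueness. For (3), use the second equation in~\eqref{eq:radon} to rewrite $\sum_Pu_P\ind_P$ in terms of dual stars, and compare coefficients.

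Finally, given $P\le W\le H$, any other point of $H$ lies in $W$ with probability $[k-1]/[n-2]$. So by (3),
\[
\E_{P,H}[F]=u_P+\frac{[k-1]}{[n-2]}\bigl(q^{m-1}v_H-u_P\bigr)=au_P+bv_H. \qedhere
\]
\end{proof}

Let $A$ and $B$ be the functions in Table~\ref{tab}, so that the left side of~\eqref{eq:local} is $aA(W)+bB(W)$.

\begin{lemma}\label{lem:global}
We have
\[
\sigma^2=\frac{\rho[k]}{[n]}\sum_Pu_P^2,\qquad \E[A]=\frac{\sigma^2}{\rho},\qquad
\E[FA]=\sigma^2\,\frac{\sum_Pu_P^3}{\sum_Pu_P^2},
\]
and the dual equations hold for $v_H$ and $B$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:coef}(2), $\E[F\ind_P]=\rho u_P[k]/[n]$. Multiplying by $u_P$ or $u_P^2$ and summing over $P$ gives the first and third equations. The second follows from the first, since $\E[A]=\frac{[k]}{[n]}\sum_Pu_P^2$.
\end{proof}

The next lemma computes the second moment inside a star, by expanding one factor of $F^2$ in dual stars.

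\begin{lemma}\label{lem:star}
For every point $P$,
\[
\E_P[F^2]=a\rho u_P^2+b\,\E_P[B],\qquad \E_P[B]=\rho q^{1-k}\sum_{H\ge P}v_H^2 .
\]
\end{lemma}

\begin{proof}
We have $\E_P[\ind_H]=[m]/[n-1]=\rho q^{1-k}$ if $P\le H$, and $\E_P[\ind_H]=0$ otherwise. This gives the second equation. By Lemma~\ref{lem:coef}(4),
\[
\E_P[F^2]=\sum_Hv_H\,\E_P[\ind_HF]=\rho q^{1-k}\sum_{H\ge P}v_H(au_P+bv_H),
\]
and the first equation follows from Lemma~\ref{lem:coef}(3).
\end{proof}

\section{Proofs of Theorems~\ref{thm:lines} and~\ref{thm:gap}.}

In this section we assume Theorem~\ref{thm:moments}, which is proved in Section~\ref{sec:moments}. Put
\[
s=\max_P\,au_P,\qquad t=\max_H\,bv_H .
\]
Both are non-negative, by Lemma~\ref{lem:coef}(1). We first show that one of them is large.

\begin{lemma}\label{lem:heavy}
We have $s+t\ge1-2\alpha$.
\end{lemma}

\begin{proof}
The first term of~\eqref{eq:third} is an average of the numbers $au_P$ with weights $u_P^2$, so it is at most $s$. Likewise, the second term is at most $t$.
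\end{proof}

On the other hand, a star with a large coefficient must lie entirely in $\cL$.

\begin{lemma}\label{lem:light}
If $\cL$ contains no star, then $s\le\sqrt\alpha$.
\end{lemma}

\begin{proof}
Choose $P$ with $au_P=s$, and choose $W\in\cS_P\setminus\cL$. By~\eqref{eq:ab} and Theorem~\ref{thm:moments}, $s^2\le au_P^2\le aA(W)\le\alpha$.
\end{proof}

If $\cL$ contains no star and no dual star, these two lemmas already give $1-2\alpha\le2\sqrt\alpha$, that is, $\alpha\ge1-\sqrt3/2$. We improve the constant by keeping the term $bB(W)$ that was discarded in the last proof.

\begin{lemma}\label{lem:refined}
If $\cL$ contains no star and $\alpha+s+t\le1$, then
\[
s^2+(\alpha+s)(1-\alpha-s-t)\le\alpha .
\]
\end{lemma}

\begin{proof}
Choose $P$ with $au_P=s$, and let $\gamma=\E_P[f]=\alpha+\rho u_P$. Then $\alpha+s\le\gamma<1$. By Theorem~\ref{thm:moments},
\begin{equation}\label{eq:avg}
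\E_P[(1-f)\,aA]+\E_P[(1-f)\,bB]\le\alpha(1-\gamma).
\end{equation}
Since $aA\ge s^2$ on $\cS_P$, the first term is at least $s^2(1-\gamma)$.

For each $H\ge P$, Lemma~\ref{lem:coef}(4) gives $\E_{P,H}[1-f]\ge1-\alpha-s-t$. Multiplying by $bv_H^2\,\E_P[\ind_H]$ and summing over $H$, we find that the second term of~\eqref{eq:avg} is at least $(1-\alpha-s-t)\,b\,\E_P[B]$. By Lemma~\ref{lem:star} and $a<\rho$,
\[
b\,\E_P[B]=\E_P[F^2]-a\rho u_P^2\ \ge\ \E_P[F^2]-\E_P[F]^2=\gamma(1-\gamma).
\]
Substitute these bounds in~\eqref{eq:avg}, divide by $1-\gamma$, and use $\gamma\ge\alpha+s$.
\end{proof}

\begin{proposition}\label{prop:contains}
If $0<\alpha<3-2\sqrt2$, then $\cL$ contains a star or a dual star.
\end{proposition}

\begin{proof}
Suppose that it contains neither. By duality we may assume $s\ge t$. Lemmas~\ref{lem:heavy} and~\ref{lem:light} then give
\[
\tfrac12-\alpha\le s\le\sqrt\alpha .
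\]
Since $\sqrt\alpha<\sqrt2-1$, we have $\alpha+s+t\le\alpha+2\sqrt\alpha<1$. So Lemma~\ref{lem:refined} applies, and as $t\le s$ it shows that $\phi(s)\ge0$, where
\[
\phi(y)=\alpha-y^2-(\alpha+y)(1-\alpha-2y)=y^2-(1-3\alpha)y+\alpha^2 .
\]
However,
\begin{align*}
\phi(\sqrt\alpha)&=-(\alpha+\sqrt\alpha)(1-\alpha-2\sqrt\alpha)<0,\\
\phi(\tfrac12-\alpha)&=-\alpha^2+\tfrac32\alpha-\tfrac14<0,
\end{align*}
where the last inequality holds because $\alpha<(3-\sqrt5)/4$. Since $\phi$ is convex, it is negative on $[\frac12-\alpha,\sqrt\alpha\,]$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:lines} and~\ref{thm:gap}]
Let $\cL$ have density less than $3-2\sqrt2$. Deleting a star or dual star contained in $\cL$ leaves a Cameron--Liebler set of smaller density. By Proposition~\ref{prop:contains} and induction on $|\cL|$, the set $\cL$ is a disjoint union of stars and dual stars. Any two stars meet because $k\ge2$, and any two dual stars meet because $m\ge2$. Also, $\cS_P$ meets $\cS_H$ when $P\le H$. So $\cL$ is one of the sets in~\eqref{eq:trivial}.

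The upper bound in Theorem~\ref{thm:gap} follows by taking complements. Theorem~\ref{thm:lines} is the case $k=m=2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:moments}.}\label{sec:moments}

Apply $\E_P$ to~\eqref{eq:bool} and divide by $\rho$. By Lemmas~\ref{lem:coef}(2) and~\ref{lem:star},
\[
au_P^2+bq^{1-k}\sum_{H\ge P}v_H^2=\theta u_P+\frac{\sigma^2}{\rho}.
\]
Now sum over the points $P$ of a fixed $W\in\cG$. By~\eqref{eq:radon}, a hyperplane $H$ contains $[k-1]+q^{k-1}\ind_H(W)$ of these points. Hence
\[
aA(W)+bB(W)+bq^{1-k}[k-1]\sum_Hv_H^2=\theta F(W)+\frac{[k]\sigma^2}{\rho}.
\]
So the function $aA+bB-\theta F$ is constant on $\cG$. By Lemma~\ref{lem:global}, its mean is $\Gamma\sigma^2$, where
\begin{equation}\label{eq:Gamma}
\Gamma=\frac a\rho+\frac b{\rho^*}.
\end{equation}
We have $\Gamma<2$ by~\eqref{eq:ab}, which proves~\eqref{eq:local}. The right side of~\eqref{eq:local} is at most $-\theta\alpha+2\sigma^2=\alpha$ when $W\notin\cL$. It is at most $\theta(1-\alpha)+2\sigma^2=1-\alpha$ when $W\in\cL$.

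Finally, multiply~\eqref{eq:local} by $F$ and take expectations, to get
\[
a\,\E[FA]+b\,\E[FB]=\theta\sigma^2 .
\]
By Lemma~\ref{lem:global}, this is~\eqref{eq:third}. \qed

\section{Proof of Theorem~\ref{thm:balance}.}

By Theorem~\ref{thm:moments} and~\eqref{eq:ab},
\begin{equation}\label{eq:bounded}
0\le A(W)\le2\quad\text{and}\quad0\le B(W)\le2\qquad\text{for all }W\in\cG .
\end{equation}
For a subspace $Z$ of dimension at least $k+2$, the members of $\cL$ inside $Z$ form a Cameron--Liebler set $\cL_Z$ of $Z$. Indeed, each $\ind_P$ restricts either to $0$ or to the indicator of a star. Let $\alpha_Z$ be the density of $\cL_Z$. We will show that large coefficients $v_H$ produce a restriction that is much less balanced than $\cL$, and then iterate.

\begin{lemma}\label{lem:restrict}
If $Z$ has codimension $16$ and $2\le K\le\min\{k,m-16\}$, then
\[
\sum_{H\ge Z}v_H^2=(\alpha_Z-\alpha)^2+O(2^{-K}).
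\]
\end{lemma}

\begin{proof}
Let $j=n-16$, let $\E_Z$ be the expectation conditioned on $W\le Z$, and put
\[
\Delta=\alpha_Z-\alpha=\E_Z[F]=\frac{[k]}{[j]}\sum_{P\le Z}u_P .
\]
Two distinct points of $Z$ both lie in $W$ with probability $\frac{[k][k-1]}{[j][j-1]}$. So, by~\eqref{eq:ratio} and~\eqref{eq:bounded},
\[
\E_Z[F^2]=\Bigl(1-\frac{[k-1]}{[j-1]}\Bigr)\E_Z[A]+\frac{[k-1][j]}{[k][j-1]}\,\Delta^2=\E_Z[A]+\Delta^2+O(2^{-K}).
\]
By~\eqref{eq:bool}, the left side equals $\theta\Delta+\sigma^2$. By~\eqref{eq:local}, \eqref{eq:ab} and~\eqref{eq:Gamma}, we also have $A+B=\theta F+2\sigma^2+O(2^{-K})$ everywhere. Together these give
\begin{equation}\label{eq:EB}
\E_Z[B]=\sigma^2+\Delta^2+O(2^{-K}).
\end{equation}

If $H\not\ge Z$, then $\E_Z[\ind_H]$ equals $\pi=[m-16]/[j]\le2^{-K}$. Hence
\[
\E_Z[B]=(1-\pi)\sum_{H\ge Z}v_H^2+\pi\sum_Hv_H^2 .
\]
The first sum is at most $2$, by~\eqref{eq:bounded}. By Lemma~\ref{lem:global} and~\eqref{eq:ratio}, the last term is
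\[
\frac{[m-16][n]}{[n-16][m]}\cdot\frac{\sigma^2}{\rho^*}=\sigma^2+O(2^{-K}).
\]
Comparing with~\eqref{eq:EB} proves the lemma.
\end{proof}

Define $\mu(\cL)\ge0$ by
\[
\mu(\cL)^2=\max\left\{\frac{\sum_Pu_P^4}{\sum_Pu_P^2},\ \frac{\sum_Hv_H^4}{\sum_Hv_H^2}\right\}.
\]
By~\eqref{eq:third} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:mu}
|\alpha-\tfrac12|\le\mu(\cL).
\end{equation}
So Theorem~\ref{thm:balance} is a consequence of the following.

\begin{proposition}\label{prop:flat}
If $\cL$ is non-trivial, then $\mu(\cL)=O(2^{-\min\{k,m\}/16})$.
\end{proposition}

\begin{proof}
Let $\tau(K)$ be the supremum of $\mu(\cL)$ over all $q$, all $k,m\ge K$ and all non-trivial $\cL$, with $\tau(K)=0$ if there are none. By~\eqref{eq:bounded}, $\tau(K)^2\le2$. We claim that, for all $K$ above an absolute constant,
\begin{equation}\label{eq:rec}
\tau(K+16)^2\le\tfrac14\tau(K)^2+O(2^{-K}).
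\end{equation}
This suffices, since it shows that $2^{K/8}\tau(K)^2$ grows by at most $O(2^{-7K/8})$ when $K$ increases by $16$, and is therefore bounded.

Let $\cL$ be non-trivial, with $k,m\ge K+16\ge1600$. Choose hyperplanes $H_1,\dots,H_{1600}$ in turn, so that $H_i$ maximizes $|v_H|$ among the hyperplanes not containing $H_1\cap\dots\cap H_{i-1}$. Their defining linear forms are independent. Their intersection $Z_0$ has dimension at least $k$, so~\eqref{eq:bounded} gives
\begin{equation}\label{eq:core}
\sum_{H\ge Z_0}v_H^2\le2 .
\end{equation}

Split the chosen hyperplanes into $100$ blocks of $16$, and intersect each block. By independence, no hyperplane contains two of these intersections. So one of them, say $Z$, has $\sum_{H\ge Z}v_H^2\le1/50$. For large $K$, Lemma~\ref{lem:restrict} gives $|\alpha_Z-\alpha|<0.15$, and then Theorem~\ref{thm:gap} gives $0.02<\alpha_Z<0.98$. A trivial Cameron--Liebler set of $Z$ has density within $2^{1-K}$ of $0$ or $1$, so $\cL_Z$ is non-trivial.

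Applying~\eqref{eq:mu} to $\cL$ and to $\cL_Z$, we get $|\alpha_Z-\alpha|\le2\tau(K)$. A second use of Lemma~\ref{lem:restrict} gives
\[
\sum_{H\ge Z}v_H^2\le4\tau(K)^2+O(2^{-K}).
\]
This sum includes $16$ of the chosen hyperplanes. Every $H\not\ge Z_0$ was available at each step of the choice, and therefore satisfies $v_H^2\le\frac14\tau(K)^2+O(2^{-K})$. By~\eqref{eq:core}, the remaining hyperplanes contribute at most $4$ to $\sum_Hv_H^4$. By Lemma~\ref{lem:global} and Theorem~\ref{thm:gap}, $\sum_Hv_H^2\ge q^k\sigma^2\ge2^K/8$. Hence
\[
\frac{\sum_Hv_H^4}{\sum_Hv_H^2}\le\tfrac14\tau(K)^2+O(2^{-K}).
\]
The same bound holds for the $u_P$ by duality, which proves~\eqref{eq:rec}.
\end{proof}

\section{Proof of Theorem~\ref{thm:trivial}.}

Suppose that $\cL$ is non-trivial, and put $\delta=2^{-\min\{k,m\}/16}$. By Proposition~\ref{prop:flat} and~\eqref{eq:mu}, both $\mu(\cL)$ and $\theta$ are $O(\delta)$.

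Let $(X,Y)$ be a uniformly random pair of subspaces with $X\le Y$, $\dim X=k-1$ and $\dim Y=k+1$. In this section $\E$ refers to this pair, and $\|g\|=\E[g^2]^{1/2}$. Define
\[
\xi(X)=\sum_{P\le X}u_P,\qquad \eta(Y)=\sum_{H\ge Y}v_H .
\]
We first show that these two functions are almost constant in absolute value.

\begin{lemma}\label{lem:xi}
We have $\sum_{H\ge X}v_H=q\,\xi(X)$, and
\[
\E[\xi^2]=\frac{1+O(\delta^2)}{4q},\qquad \Bigl\|\,|\xi|-\frac1{2\sqrt q}\Bigr\|=O(\delta).
\]
Dually, $\sum_{P\le Y}u_P=q\,\eta(Y)$, and the same estimates hold for $\eta$.
\end{lemma}

\begin{proof}
Write $\E_X$ for the average over the $W\in\cG$ that contain $X$. Such a $W$ contains a given point outside $X$ with probability $1/[m+1]$. It lies in a given $H\ge X$ with probability $[m]/[m+1]$. So the two expansions of $F$ give
\[
\E_X[F]=\frac{q[m]}{[m+1]}\,\xi(X)=\frac{[m]}{[m+1]}\sum_{H\ge X}v_H,
\]
which proves the first statement. Next, as in Lemma~\ref{lem:global},
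\[
\E[\xi^2]=\frac{[k-1]}{[n]}\Bigl(1-\frac{[k-2]}{[n-1]}\Bigr)\sum_Pu_P^2=\frac{\sigma^2}{q}\bigl(1+O(\delta^2)\bigr),
\]
and $\sigma^2=(1-\theta^2)/4$. This proves the second statement.

Put $B'(X)=\sum_{H\ge X}v_H^2$. As in Lemma~\ref{lem:coef}(4), the average of $F$ over $X\le W\le H$ is $(q[m-1]\xi+q^{m-1}v_H)/[m]$. Expanding one factor of $F^2$ in dual stars, we obtain
\[
[m+1]\,\E_X[F^2]=q^2[m-1]\,\xi^2+q^{m-1}B' .
\]
By~\eqref{eq:bool}, the left side is $\theta q[m]\xi+[m+1]\sigma^2$. Therefore
\begin{equation}\label{eq:xi}
\xi^2=c_0+c_1\theta\xi-c_2B'
\end{equation}
for constants $c_0,c_1,c_2$ with $0<c_1\le2$ and $0<c_2\le1/q$.

For distinct hyperplanes $H$, the events $X\le H$ are negatively correlated, because $[m]/[n-1]\le[m+1]/[n]$. Hence, by Lemma~\ref{lem:global},
\[
\operatorname{Var}(B')\le\frac{[m+1]}{[n]}\sum_Hv_H^4\le\frac{[m+1]}{[m]}\cdot\frac{\sigma^2}{\rho^*}\,\mu(\cL)^2=O(q\delta^2).
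\]
By~\eqref{eq:xi}, the standard deviation of $\xi^2$ is $O(\delta/\sqrt q)$. So $\|\xi^2-\frac1{4q}\|=O(\delta/\sqrt q)$. The last statement follows, since $\bigl||\xi|-\frac1{2\sqrt q}\bigr|\le2\sqrt q\,\bigl|\xi^2-\frac1{4q}\bigr|$.
\end{proof}

Let $\varepsilon,\varepsilon'\in\{1,-1\}$ be the signs of $\xi$ and $\eta$, with the sign of $0$ taken to be $1$. Define the integer
\[
D(X,Y)=\sum_{X\le W\le Y}\bigl(2f(W)-1\bigr).
\]
This sum has $q+1$ terms, so $D\equiv q+1\pmod2$.

\begin{lemma}\label{lem:D}
We have $\|D-\sqrt q\,(\varepsilon+\varepsilon')\|=O(q\delta)$ and $|\E[\varepsilon\varepsilon']|\le\frac12+O(\sqrt q\,\delta)$.
\end{lemma}

\begin{proof}
A point of $X$ lies in all $q+1$ subspaces $W$ between $X$ and $Y$, and any other point of $Y$ lies in exactly one. So the sum of $F$ over these subspaces is $q\xi+\sum_{P\le Y}u_P=q(\xi+\eta)$. Thus $D=2q(\xi+\eta)-(q+1)\theta$, and the first estimate follows from Lemma~\ref{lem:xi}.

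Given $Y$, the mean of $\xi$ is $\frac{q[k-1]}{[k+1]}\,\eta(Y)$, and this coefficient is at most $\frac12$. So $0\le4q\,\E[\xi\eta]\le\frac12+O(\delta^2)$. By Lemma~\ref{lem:xi} and the Cauchy--Schwarz inequality, $\E[\varepsilon\varepsilon']$ differs from $4q\,\E[\xi\eta]$ by $O(\sqrt q\,\delta)$.
\end{proof}

Odd squares need one further step. The argument is of Chevalley--Warning type, and is familiar from the theory of generalized Reed--Muller codes~\cite{DGM}.

\begin{lemma}\label{lem:poly}
Let $g:\F_q^{2q}\to\F_q$ satisfy $g(\lambda z)=g(z)$ for all $\lambda\ne0$. If $g$ sums to $0$ over every $2$-subspace, then $\sum_zg(z)^2=0$.
\end{lemma}

\begin{proof}
Write $g=\sum_eg_ez^e$ with all exponents $e_i\le q-1$. This representation is unique. So invariance under scalars shows that $q-1$ divides $|e|=\sum_ie_i$ whenever $g_e\ne0$.

For all $y$ and $z$ we have $\sum_{\lambda,\nu\in\F_q}g(\lambda y+\nu z)=0$. This is the hypothesis if $y$ and $z$ are independent, and otherwise each vector occurs a multiple of $q$ times. Now $\sum_\lambda\lambda^i$ is $-1$ if $i$ is a positive multiple of $q-1$, and is $0$ otherwise. Hence
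\[
\sum_{e}\sum_{e'}g_e\prod_i\binom{e_i}{e_i'}\,y^{e'}z^{e-e'}=0,
\]
where $e'$ runs over the vectors with $0\le e'_i\le e_i$ for which $|e'|$ and $|e-e'|$ are positive multiples of $q-1$. The monomials here are distinct and have all exponents at most $q-1$, so every coefficient vanishes.

Suppose that $g_e\ne0$ and that $e$ has at least $q$ non-zero entries. Among any $q-1$ of them, some non-empty subset has sum divisible by $q-1$. Let $e'$ agree with $e$ on this subset and vanish elsewhere. The corresponding coefficient above is $g_e\neq 0$, a contradiction. So each monomial of $g$ involves fewer than $q$ variables. Each monomial of $g^2$ then omits some variable, and so sums to $0$ over $\F_q^{2q}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trivial}]
Call $(X,Y)$ \emph{good} if $|D-\sqrt q\,(\varepsilon+\varepsilon')|<1/(5\sqrt q)$. By Lemma~\ref{lem:D} and Markov's inequality, a pair fails to be good with probability $O(q^3\delta^2)$.

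Suppose that $\min\{k,m\}\ge C\log q$. If $C$ is large enough, this probability is less than $\frac18$, and $|\E[\varepsilon\varepsilon']|\le\frac34$. Each of the events $\varepsilon\ne\varepsilon'$ and $\varepsilon=\varepsilon'$ then has probability at least $\frac18$, so each contains a good pair. A good pair with $\varepsilon\ne\varepsilon'$ has $D=0$, so $q$ is odd. A good pair with $\varepsilon=\varepsilon'$ has
\[
|D^2-4q|<\frac45+\frac1{25q}<1,
\]
so $D^2=4q$ and $q$ is a square. This proves (1).

For (2), we may now assume that $q$ is an odd square, of characteristic $p$. Every good pair then has $D=\sqrt q\,(\varepsilon+\varepsilon')\equiv0\pmod p$. Choose a uniformly random $X$, and a uniformly random $Z\ge X$ with $\dim(Z/X)=2q$. Fewer than $q^{4q}$ subspaces $Y$ of dimension $k+1$ lie between $X$ and $Z$. The expected number of them for which $(X,Y)$ is not good is $O(q^{4q+3}\delta^2)$. This is less than $1$ when $\min\{k,m\}\ge Cq\log q$ and $C$ is large enough. So we may fix $X$ and $Z$ for which all these pairs are good.

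Define $g:Z/X\to\F_q$ by $g(0)=0$ and $g(z)=2f(X+\langle z\rangle)-1$ for $z\ne0$. The sum of $g$ over a $2$-subspace $Y/X$ is $(q-1)D(X,Y)$, which is $0$ in $\F_q$. But $\sum_zg(z)^2=q^{2q}-1\ne0$ in $\F_q$. This contradicts Lemma~\ref{lem:poly}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDD} A.~Blokhuis, M.~De Boeck and J.~D'haeseleer, Cameron--Liebler sets of $k$-spaces in $\PG(n,q)$, \emph{Des. Codes Cryptogr.} 87 (2019).

\bibitem{BD98} A.~A. Bruen and K.~Drudge, On the non-existence of certain Cameron--Liebler line classes in $\PG(3,q)$, \emph{Des. Codes Cryptogr.} 14 (1998).

\bibitem{BD99} A.~A. Bruen and K.~Drudge, The construction of Cameron--Liebler line classes in $\PG(3,q)$, \emph{Finite Fields Appl.} 5 (1999).

\bibitem{CL} P.~J. Cameron and R.~A. Liebler, Tactical decompositions and orbits of projective groups, \emph{Linear Algebra Appl.} 46 (1982).

\bibitem{DDMR} J.~De Beule, J.~Demeyer, K.~Metsch and M.~Rodgers, A new family of tight sets in $Q^+(5,q)$, \emph{Des. Codes Cryptogr.} 78 (2016).

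\bibitem{DHS} J.~De Beule, A.~Hallez and L.~Storme, A non-existence result on Cameron--Liebler line classes, \emph{J. Combin. Des.} 16 (2008).

\bibitem{DMS} J.~De Beule, J.~Mannaert and L.~Storme, Cameron--Liebler $k$-sets in subspaces and non-existence conditions, \emph{Des. Codes Cryptogr.} 90 (2022).

\bibitem{DGM} P.~Delsarte, J.-M. Goethals and F.~J. MacWilliams, On generalized Reed--Muller codes and their relatives, \emph{Inform. and Control} 16 (1970).

\bibitem{Drudge} K.~Drudge, On a conjecture of Cameron and Liebler, \emph{European J. Combin.} 20 (1999).

\bibitem{EFF} D.~Ellis, Y.~Filmus and E.~Friedgut, A quasi-stability result for dictatorships in $S_n$, \emph{Combinatorica} 35 (2015).

\bibitem{FMRXZ} T.~Feng, K.~Momihara, M.~Rodgers, Q.~Xiang and H.~Zou, Cameron--Liebler line classes with parameter $x=(q+1)^2/3$, \emph{Adv. Math.} 385 (2021).

\bibitem{FMX} T.~Feng, K.~Momihara and Q.~Xiang, Cameron--Liebler line classes with parameter $x=(q^2-1)/2$, \emph{J. Combin. Theory Ser. A} 133 (2015).

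\bibitem{Filmus} Y.~Filmus, Boolean degree one functions on the Grassmann scheme, arXiv:2606.23465.

\bibitem{FI} Y.~Filmus and F.~Ihringer, Boolean degree 1 functions on some classical association schemes, \emph{J. Combin. Theory Ser. A} 162 (2019).

\bibitem{FLM} Y.~Filmus, A.~Li and D.~Minzer, An FKN theorem for the binary Grassmann scheme, arXiv:2608.11320.

\bibitem{GaMe} A.~L. Gavrilyuk and K.~Metsch, A modular equality for Cameron--Liebler line classes, \emph{J. Combin. Theory Ser. A} 127 (2014).

\bibitem{GaMo} A.~L. Gavrilyuk and I.~Yu. Mogilnykh, Cameron--Liebler line classes in $\PG(n,4)$, \emph{Des. Codes Cryptogr.} 73 (2014).

\bibitem{GMbook} C.~Godsil and K.~Meagher, \emph{Erd\H{o}s--Ko--Rado Theorems: Algebraic Approaches}, Cambridge University Press, 2016.

\bibitem{GMMPS} K.~Gunderson, K.~Meagher, J.~Morris, V.~R.~T. Pantangi and M.~N. Shirazi, Robustness of Erd\H{o}s--Ko--Rado theorems on permutations and perfect matchings, arXiv:2406.15739.

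\bibitem{Ihr21} F.~Ihringer, Remarks on the Erd\H{o}s matching conjecture for vector spaces, \emph{European J. Combin.} 94 (2021).

\bibitem{Ihr24} F.~Ihringer, The classification of Boolean degree 1 functions in high-dimensional finite vector spaces, \emph{Proc. Amer. Math. Soc.} 152 (2024).

\bibitem{survey} F.~Ihringer, A survey of Cameron--Liebler sets and low degree Boolean functions in Grassmann graphs, in: \emph{Sum(m)it280}, Bolyai Soc. Math. Stud.

\bibitem{Metsch10} K.~Metsch, The non-existence of Cameron--Liebler line classes with parameter $2<x\le q$, \emph{Bull. Lond. Math. Soc.} 42 (2010).

\bibitem{Metsch14} K.~Metsch, An improved bound on the existence of Cameron--Liebler line classes, \emph{J. Combin. Theory Ser. A} 121 (2014).

\bibitem{Metsch17} K.~Metsch, A gap result for Cameron--Liebler $k$-classes, \emph{Discrete Math.} 340 (2017).

\end{thebibliography}
\end{document}
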